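# Maximal spanning time for threshold growth on Hamming graphs of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bootstrap percolation with threshold $\theta$ on the Hamming graph $[n]^d$, and ask how long a spanning set can take to occupy every site. In the plane this time is bounded in $n$. We determine its growth exponent for all $d\ge3$ and all $\theta$. For $\theta\ge 3$, the time is $n^{d-1-o(1)}$ if $(d-2)\lfloor(\theta-3)/2\rfloor\ge4$. Otherwise it is $\Theta(n^{d-2})$, except for three pairs $(d,\theta)$ for which it is $\Theta(n^{d-3})$. We also prove that the time is $o(n^{d-1})$ for every neighborhood growth rule, and that this bound implies Szemerédi's theorem.

## 1 Introduction

The *Hamming graph* of dimension $d$ has vertex set $[n]^d$, whose elements are called *sites*. Two sites are neighbors when they agree in all coordinates but one, so each site $x$ lies on $d$ cliques $L_1(x),\dots,L_d(x)$, its *lines*. Growth on these graphs has been studied for random initial sets [GHPS, BBLN, KMS] and for smallest spanning sets [GSS, BMT, MMT]. This paper is about the slowest spanning sets.

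We use the $d$-dimensional form of the dynamics of [GSS]. A *zero-set* is a finite set $\mathcal Z\subset\mathbb Z_+^d$ that is closed under decreasing coordinates. For $A\subseteq[n]^d$, let
$$\mathtt{count}(x,A)=(|L_1(x)\cap A|,\dots,|L_d(x)\cap A|),\qquad \mathcal T(A)=A\cup\{x:\mathtt{count}(x,A)\notin\mathcal Z\}.$$
The sites of $A_t=\mathcal T^t(A)$ are *occupied* at time $t$. The main example is *threshold growth*, or bootstrap percolation, given by $\mathcal Z=\{u:u_1+\dots+u_d<\theta\}$. Under this rule a site becomes occupied once it has $\theta$ occupied neighbors.

The set $A$ *spans* if $A_t=[n]^d$ for some $t$, and the least such $t$ is its *spanning time*. We write $\mu(\mathcal Z,n)$ for the maximum of this time over all spanning sets, and $\mu_{d,\theta}(n)$ in the case of threshold growth.

On the infinite Hamming plane, the maximal spanning time is finite [GSS], and Gravner, Paguyo and Slivken [GPS] bounded it by $2ab+5$ for zero-sets inside an $a\times b$ rectangle. Maximal times are also known for the square grid [BP] and the hypercube [Prz, Har]. We know of no earlier result for $[n]^d$ with $d\ge3$ and $n$ large.

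Our constructions owe most to work on graph bootstrap percolation. Long chains that fold back on themselves were introduced in [BPRS, Mat]. Balogh, Kronenberg, Pokrovskiy and Szabó [BKPS] indexed chains by a Behrend set and linked them together. Fabian, Morris and Szabó [FMS1, FMS2] introduced dilation chains, and used the Ruzsa–Szemerédi theorem for upper bounds. When $d=3$, the segments in Lemma 5.3 below are dilation chains.

Our main result gives the growth exponent in every dimension and for every threshold. The time is bounded when $\theta\le2$ (Proposition 3.1), so we state it for $\theta\ge3$.

**Theorem 1.1.** *Fix $d\ge3$ and $\theta\ge3$, and let $n\to\infty$.*

1. *If $(d-2)\lfloor(\theta-3)/2\rfloor\ge4$, then $\mu_{d,\theta}(n)\ge n^{d-1}e^{-O(\sqrt{\log n})}$ and $\mu_{d,\theta}(n)=o(n^{d-1})$.*
2. *If $(d,\theta)$ is $(3,3)$, $(3,4)$ or $(4,3)$, then $\mu_{d,\theta}(n)=\Theta(n^{d-3})$.*
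3. *In all other cases, $\mu_{d,\theta}(n)=\Theta(n^{d-2})$.*

The three regimes are as follows.

| | $\Theta(n^{d-3})$ | $\Theta(n^{d-2})$ | $n^{d-1-o(1)}$ |
|---|---|---|---|
| $d=3$ | $\theta=3,4$ | $5\le\theta\le10$ | $\theta\ge11$ |
| $d=4$ | $\theta=3$ | $4\le\theta\le6$ | $\theta\ge7$ |
| $d=5$ | none | $3\le\theta\le6$ | $\theta\ge7$ |
| $d\ge6$ | none | $\theta=3,4$ | $\theta\ge5$ |

In the last regime we do not determine the subpolynomial factor. The next two results show that it is tied to classical extremal problems.

Let $\rho_d(n)$ be the largest size of a set $S\subseteq[n]^d$ such that no two sites of $S$ are neighbors and no site has $d$ neighbors in $S$. Thus $\rho_3(n)$ is the Ruzsa–Szemerédi function: the largest number of triangles in a tripartite graph, with parts of size $n$, in which each edge lies in exactly one triangle.

**Theorem 1.2.** *For every $d\ge3$ and every zero-set $\mathcal Z\subset\mathbb Z_+^d$,*
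$$\mu(\mathcal Z,n)=O(\rho_d(n))=o(n^{d-1}).$$

Let $r_d(n)$ be the largest size of a subset of $[n]$ with no $d$-term arithmetic progression.

**Theorem 1.3.** *If $d\ge3$ and $\theta\ge2d^2$, then $\mu_{d,\theta}(n)=\Omega(n^{d-2}r_d(n))$.*

Any proof that threshold growth always spans in time $o(n^{d-1})$ is therefore a proof of Szemerédi's theorem. All our upper bounds also hold for the time at which an arbitrary initial set stops growing.

Section 2 develops the tools. Section 3 treats the special cases, including part 2 of Theorem 1.1. The remaining upper bounds are in Section 4 and the remaining lower bounds in Section 5. Section 6 lists open questions.

## 2 Preliminaries

### 2.1 Notation and terminology

A *subspace* is obtained by fixing some coordinates, and a *plane* is a subspace of dimension two. Distance means Hamming distance. A set is *covered* when all its sites are occupied. A *box of side $r$* in a subspace $V$ is obtained by allowing $r$ values in each direction of $V$.

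We often regard the values of the $i$th coordinate as *symbols of class $i$*, with different classes disjoint. A site is then a set of $d$ symbols, one of each class. A line is specified by $d-1$ symbols and a plane by $d-2$. A symbol is *fresh* if the construction at hand has not yet used it.

For a general zero-set, $\theta$ denotes a positive integer with $\mathcal Z\subseteq\{0,\dots,\theta-1\}^d$. A line with $\theta$ occupied sites is covered one step later. Hence an occupied box of side $\theta$ covers its subspace within $d$ steps. Implied constants do not depend on $n$ or $A$.

### 2.2 Chains

A site that becomes occupied at time $t\ge2$ has a neighbor that became occupied at time $t-1$. So if $A_T\ne A_{T-1}$, there is a *chain* $x_1,\dots,x_T$ with $x_t\in A_t\setminus A_{t-1}$ and consecutive sites neighbors. All upper bounds are proved by bounding the length of a fixed chain. Note that a line contains at most $\theta+1$ chain sites.

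Fix a constant $D\ge0$. A chain site $x_t$ is *$D$-critical* for a plane $P\ni x_t$ if $\mathtt{count}(x_t,A_{t+D})$ lies outside $\mathcal Z$ even after the entries in directions not belonging to $P$ are replaced by $0$.

**Lemma 2.1.** *Each plane has $O(1)$ $D$-critical sites.*

*Proof.* Give each critical site its two counts in the directions of $P$, truncated at $\theta$. Each chain site is collinear with at most $2\theta$ others in $P$. So among the first $O(1)$ critical sites there are $\theta$ that have the same pair of counts and are pairwise non-collinear. Let $x_t$ be the last of these. The $\theta^2$ crossings of their lines in $P$ are occupied at time $t+D+1$. Then $P$ is covered at time $t+D+3$, and contains no later chain site. ∎

Call $x_t$ *$D$-quiet* if every line through it has fewer than $\theta$ occupied sites at time $t+D$. A site that fails to be quiet because of a line $L$ is $D$-critical for every plane containing $L$.

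**Lemma 2.2.** *Consider threshold growth, and let $D=\ell+d\ell\theta+1$. Suppose that $x_t,\dots,x_{t+\ell-1}$ are $D$-quiet and $t+\ell\le T$. Then there is a set $F$, containing these sites, with the following properties.*

1. *Each of these sites has at least $\theta+1$ neighbors in $F$.*
2. *Each line through one of them has fewer than $\theta$ sites of $F$.*
3. *Any site on such a line that has $\theta$ neighbors in $F$ belongs to $F$.*

*Proof.* At time $t+D$, these lines together have fewer than $d\ell\theta$ occupied sites. Hence they gain no site between times $s$ and $s+1$, for some $s$ with $t+\ell\le s<t+D$. Take $F=A_s$. Each of the $\ell$ sites has $\theta$ neighbors occupied before it, and its successor in the chain is one more. ∎

### 2.3 Fuses

In this subsection we consider threshold growth with $d,\theta\ge3$. We show how to make a slow configuration span without speeding it up.

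**Lemma 2.3.** *Let $z$ be a site, $P\ni z$ a plane, and $V\supset P$ a subspace of dimension three. Using $O(1)$ fresh symbols, one can construct a set $G$ such that:*

1. *$G\cup\{z\}$ spans;*
2. *no site outside $G$ has $\theta$ neighbors in $G$;*
3. *$G$ is at distance at least three from every site outside $P$ that uses none of these fresh symbols in the directions of $V$.*

*Proof.* Choose subspaces $P=V_2\subset V=V_3\subset\dots\subset V_d$ with $\dim V_k=k$. Let $G_k$ be a box of side $\theta-1$ in $V_k$, with fresh symbols of its own in the $k$ directions of $V_k$. Put $G=\bigcup_k G_k$. Property 3 is immediate. The boxes are at distance at least three from each other, which gives property 2.

In one step, $G_2\cup\{z\}$ fills a box of side $\theta$ in $P$, so $P$ becomes covered. Once $V_{k-1}$ is covered, each site of $V_k\setminus V_{k-1}$ needs only $\theta-1$ further neighbors. Hence $G_k$ covers $V_k$. ∎

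A *fuse of length $N$* consists of a finite set $H$ and sites $x_0,\dots,x_N$, over an unlimited supply of symbols, such that the sets $F_t=H\cup\{x_0,\dots,x_t\}$ satisfy the following.

- **(F1)** For $0\le t<N$, the only site outside $F_t$ with at least $\theta$ neighbors in $F_t$ is $x_{t+1}$.
- **(F2)** Some plane through $x_N$ contains at most $\theta-1$ sites of $F_{N-1}$, all of them neighbors of $x_N$.

The *width* of the fuse is the number of symbols it uses.

**Lemma 2.4.** *There is a constant $C$ such that $\mu_{d,\theta}(n)\ge N$ whenever a fuse of length $N$ and width at most $n-C$ exists.*

*Proof.* Let $P$ be the plane in (F2), with directions 1 and 2. We display only the first three coordinates, keep the others equal to those of $x_N$, and write $x_N=(0,0,0)$.

Let $b=|L_2(x_N)\cap F_{N-1}|$. We may assume that $b\ge|L_1(x_N)\cap F_{N-1}|$. Then lines of $P$ in direction 2 have at most $b$ sites of $F_{N-1}$, and those in direction 1 have at most $\theta-2$.

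Take fresh symbols $\alpha,\beta$, a set $Q$ of $\theta-1$ fresh symbols, and $Q'\subseteq Q$ of size $\theta-1-b$. Let
$$G_0=\{(q,\alpha,0):q\in Q'\}\cup\{(q,\alpha,\beta):q\in Q\}.$$
No site of $F_N$ is adjacent to $G_0$. We check that a site outside $G_0$ but adjacent to it has fewer than $\theta$ neighbors in $F_{N-1}\cup G_0$.

- A site of the line $(*,\alpha,0)$ has $\theta-1-b$ neighbors on that line and at most $b$ off it.
- A site of the line $(*,\alpha,\beta)$ has $\theta-1$ neighbors on that line and none off it.
- Any other such site has its first symbol in $Q$. If it lies in $P$, it has one neighbor in $G_0$ and at most $\theta-2$ in $F_{N-1}$. Otherwise it has at most two neighbors in $G_0$ and none in $F_{N-1}$.

So $G_0$ has no effect up to time $N$. After $x_N$ is occupied, so is $(0,\alpha,0)$, then $(0,\alpha,\beta)$, and then the whole line $(*,\alpha,\beta)$.

Apply Lemma 2.3 to $z=(\gamma,\alpha,\beta)$, with $\gamma$ fresh, and to the plane through $z$ in directions 2 and 3. The resulting set $G$ is at distance at least three from $F_N\cup G_0$. Thus $F_0\cup G_0\cup G$ spans, and it gains only one site in each of the first $N$ steps. ∎

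### 2.4 The tight path

Regard each integer $t$ as a symbol of class $t \bmod d$, and write $[a,b]$ for an interval of integers. Put
$$x_t=[t,t+d-1],\qquad y_t=[t-1,t+d]\setminus\{t,t+d-1\}.$$
Let $X=\{x_t:t\in\mathbb Z\}$ and $Y=\{y_t:t\in\mathbb Z\}$. The line $\Lambda_t=[t+1,t+d-1]$ through $x_t$ and $x_{t+1}$ is called a *link*.

**Lemma 2.5.** *Let $F=X$ with $d\ge3$, or $F=X\cup Y$ with $d\ge4$.*

1. *The only neighboring pairs in $F$ are $\{x_t,x_{t+1}\}$ and $\{y_t,x_{t\pm1}\}$.*
2. *A site outside $F$ has at most two neighbors in $F$, except that it may have three when $F=X\cup Y$ and $d=4$.*
3. *A site of $\Lambda_t\setminus F$ has no neighbors in $F$ other than $x_t$ and $x_{t+1}$.*

*Proof.* Count common symbols. For $j\ge1$, the distance from $x_t$ to $x_{t+j}$ is $\min(j,d)$. For $d\ge4$:

- the distance from $y_t$ to $x_t$ is $2$;
- the distance from $y_t$ to $x_{t\pm j}$ is $j$ for $1\le j\le d-1$, and at least $d-1$ for larger $j$;
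- the distance from $y_t$ to $y_{t+j}$ is $3$ for $j=1$, $j$ for $2\le j\le d-2$, $d-2$ for $j=d-1$, and at least $d-1$ for larger $j$.

This proves part 1. In particular, no line contains three sites of $F$.

Two sites at distance two have exactly two common neighbors, which we call their *corners*. For $F=X$, the only pairs at distance two are $\{x_{t-1},x_{t+1}\}$, with corners $x_t$ and $y_t$.

For $F=X\cup Y$, the pairs $\{x_{t-1},x_{t+1}\}$ and $\{x_t,y_t\}$ have both corners in $F$. The pairs $\{y_t,x_{t+2}\}$, $\{y_t,x_{t-2}\}$ and $\{y_{t-1},y_{t+1}\}$ each have one corner outside $F$, namely
$$z_t=[t-1,t+d+1]\setminus\{t,t+1,t+d-1\},$$
$$z'_t=[t-2,t+d]\setminus\{t,t+d-2,t+d-1\},$$
$$z''_t=[t-2,t+d+1]\setminus\{t-1,t+1,t+d-2,t+d\}.$$
These sites are all distinct. The only further pairs are $\{y_t,y_{t+3}\}$ when $d=4$, with corners $z_t$ and $z'_{t+3}$.

So a site outside $F$ is a corner of at most one pair, or of at most two in the exceptional case. A site with three neighbors in $F$ is a corner of at least two pairs, and a site with four is a corner of at least four. This proves part 2. No corner outside $F$ contains $d-1$ consecutive integers, which proves part 3. ∎

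## 3 Special cases

In this section we treat $\theta\le2$ and prove part 2 of Theorem 1.1.

**Proposition 3.1.** *If $\theta\le2$, then $\mu_{d,\theta}(n)=O(1)$.*

*Proof.* Suppose that a subspace $V$ contains $x_1$ and is covered at time $s$. If $T>s$, the chain leaves $V$ by time $s+1$, entering a parallel copy $V'$ adjacent to $V$. Every site of $V'$ has a neighbor in $V$, so $V'$ is covered within $d$ more steps. The smallest subspace containing both is covered one step later. Start with $V=\{x_1\}$ and repeat at most $d$ times. ∎

**Proposition 3.2.** *We have $\mu_{3,3}(n)=O(1)$ and $\mu_{4,3}(n)=\Theta(n)$.*

*Proof.* Let $\theta=3$ and $d\in\{3,4\}$. Suppose that Lemma 2.2 applies to $17$ consecutive chain sites. Each has four neighbors in $F$, at most one on each line. So $d=4$, and each of their lines has exactly two sites of $F$.

By property 3 of the lemma, parallel lines through consecutive chain sites carry the same two symbols. All $17$ sites therefore lie in a box of side two, which is impossible. Hence at least $T/17-O(1)$ chain sites are not $D$-quiet.

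Let $x_t$, with $t\le T-5$, be such a site. A line $L\ni x_t$ is covered at time $t+D+1$. Within four steps the chain leaves $L$ along a line $M$, which then has two occupied sites. Assign $x_t$ to a three-dimensional subspace $V\supset L\cup M$.

We claim that $O(1)$ sites are assigned to each $V$. We may fix the directions of $L$ and $M$. By Lemma 2.1, among the first $O(1)$ assigned sites there are three whose lines, in the coordinates of $V$, are
$$L_a=(*,b_a,c_a),\qquad M_a=(e_a,*,c_a),\qquad a=1,2,3,$$
with the $b_a$ distinct and the $c_a$ distinct.

For $a'\ne a$, the site $(e_a,b_{a'},c_a)$ of $M_a$ has a neighbor on $L_{a'}$, so it becomes occupied. Thus $M_a$ becomes covered. Next, each site $(e,b_{a'},c_a)$ with $e\ne e_a$ has neighbors on $L_a$, $M_a$ and $L_{a'}$. So $V$ acquires an occupied box of side three, and is covered a bounded time after the last of the three sites. This proves the claim, and gives $T=O(n^{d-3})$.

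For the lower bound with $d=4$, take the tight path $x_0,\dots,x_n$ of Section 2.4 in dimension three. It uses $n/3+O(1)$ symbols of each class. Let
$$A=(\{x_0,\dots,x_n\}\times\{1,2\})\cup(\{x_0\}\times[n]).$$
By Lemma 2.5, step $t\le n$ covers the line $\{x_t\}\times[n]$ and does nothing else. Add the set $G$ of Lemma 2.3, with $z=(x_n,3)$, $V=[n]^3\times\{3\}$, and $P\subset V$ the plane given by the symbol $n+2$. Since $A_{n-1}$ misses $P$, the set $G$ has no effect before time $n$, and $A\cup G$ spans. ∎

**Proposition 3.3.** *We have $\mu_{3,4}(n)=O(1)$.*

*Proof.* We write sites as triples of symbols and lines as pairs. Assume that $T$ exceeds a large constant. We show that everything is covered in bounded time.

*Step 1: Lemma 2.2 does not apply to any $56$ consecutive chain sites.* Suppose that it does, and call a line through one of these sites *heavy* if it has three sites of $F$. Each of the $56$ sites has at least two heavy lines, and its third line has at least two sites of $F$. Write $a\sim c$ if the symbols $a,c$ belong to a common site of $F$. Property 3 of the lemma gives two rules.

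(a) If $ab$ is heavy and $c$ is of the third class, then $c\sim a$, $c\sim b$ and $abc\in F$ are equivalent. Let $S(ab)$ be the set of the three such $c$.

(b) If two crossing lines each have at least two sites of $F$, and one of them passes through one of the $56$ sites, then their crossing is in $F$.

Suppose that the first $28$ sites all had heavy lines in the same two directions. By (a), the two sets $S(\cdot)$ would not change from one site to the next. The $28$ sites would then lie on nine lines, with at most three on each, which is impossible.

Hence, after renaming the classes, the first $28$ sites include $uvw$ and $uv'w$, equal or consecutive, such that $uv$, $uw$ and $v'w$ are heavy. Both lie in the box $S_1\times S_2\times S_3$, where
$$S_1=S(v'w),\qquad S_2=S(uw),\qquad S_3=S(uv).$$
This box has $27$ sites, so there is a first later site $z$ outside it, among the $56$. Exactly one symbol $\nu$ of $z$ is outside its set $S_i$, and $\nu$ belongs to a heavy line $\nu\omega$ through $z$.

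If $\nu$ has class 2, then $\omega\in S_1\cup S_3$, so $\omega\sim w$ or $\omega\sim u$. By (a), $\nu\sim w$ or $\nu\sim u$. This puts $\nu$ in $S_2$, a contradiction.

By symmetry, it remains to consider $\nu$ of class 3, so that $\nu\not\sim u$ and $\nu\not\sim v$. Write $z=\omega v''\nu$, with $\omega\in S_1$ and $v''\in S_2$. Since $v''\sim u$, the line $v''\nu$ is not heavy, so $\omega\nu$ and $\omega v''$ are. Also $v''\ne v'$, as otherwise (b) would give $uv'\nu\in F$.

Since $\omega\sim w$, rule (a) gives $\omega v''w\in F$, and also $\omega v'w\in F$. Applying (b) to the lines $\omega w$ and $vw$ gives $\omega\sim v$. Now (a), applied to $\omega\nu$, gives $\nu\sim v$, a contradiction.

*Step 2: many lines are covered.* Call lines *separate* if no two of them share a symbol. By Step 1 and Lemma 2.1, in bounded time there are $60$ separate covered lines in one direction, say direction 3. We use the following observation.

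(c) If four symbols of class $i$ belong to covered lines, then any line in direction $i$ with three occupied sites is covered two steps later.

Indeed, each of its four sites containing those symbols is on or adjacent to a covered line, and so is occupied one step later. At this point (c) applies to $i=1,2$.

Suppose that $21$ consecutive later chain sites $x_t$ all have at most two occupied sites on $L_1(x_t)$, and at most two on $L_2(x_t)$, at time $t+24$. Each $x_t$ has five occupied neighbors at time $t+1$, so $L_3(x_t)$ is covered at time $t+2$.

At least five distinct lines $L_3(x_t)$ arise. Viewed as pairs of symbols, they form a connected bipartite graph. By our assumption, none of their symbols belongs to three covered lines of direction 3 at the relevant time. So the graph contains a path $u_1v_1,\ u_2v_1,\ u_2v_2,\ u_3v_2,\ u_3v_3$. But then the line $u_3v_1$ is covered one step later, and $v_1$ belongs to three covered lines. This is a contradiction.

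By (c) and Lemma 2.1, we therefore also obtain $20$ separate covered lines, all in direction 1 or all in direction 2. So at some bounded time $s$ there is a family $\mathcal L$ of separate covered lines that contains at least $20$ symbols of each class. From then on, (c) applies in all directions.

*Step 3: conclusion.* If $a$ belongs to a covered line $ae$, then a site containing $a$ but not $e$ has a neighbor on that line. This neighbor is obtained by substituting $e$, so different symbols $e$ give different neighbors. It follows that each of the following causes spanning in bounded time.

(d) Two distinct covered lines $ae$ and $ae'$ share a symbol.

(e) An occupied site $abc$ lies on neither of two separate covered lines $ae$ and $be'$.

In case (d), take $b,c$ from distinct lines of $\mathcal L$ that avoid $a,e,e'$. Then $abc$ has four occupied neighbors, so the plane $a$ becomes covered. After that, any site whose symbols come from three distinct lines of $\mathcal L$ avoiding $a$ has four occupied neighbors. This gives an occupied box of side four.

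In case (e), take $c'$ from a line of $\mathcal L$ that avoids $a,b,c,e,e'$. Then $abc'$ has four occupied neighbors. So the line $ab$ becomes covered, and (d) applies.

Every site that becomes occupied after time $s$ has two earlier neighbors on one line. By (c), that line is covered two steps later. Let $M$ be such a line for $x_{s+10}$. By (c) again, the first time $t_1$ at which $M$ has three occupied sites is at least $s+8$.

Start from a site of $M$ that becomes occupied at time $t_1$, and trace a chain backwards. Within two steps we reach $z\in M$ whose predecessor $z'$ is not on $M$. When $z$ became occupied, it had at most two occupied neighbors on $M$. So it had another occupied neighbor $z''\notin M\cup\{z'\}$.

The site $z'$ becomes occupied after time $s$, so it lies on a line $M'$ that is covered two steps later. By (d), we may assume that $M$ and $M'$ are separate. Write $M=ab$, $z=abc$ and $z'=a'bc$, so that $M'=a'c$. The site $z''$ contains $c$ and one of $a,b$, and lies on neither $M$ nor $M'$. So (e) applies. ∎

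## 4 Upper bounds

In this section we prove Theorem 1.2, which includes the upper bound in part 1 of Theorem 1.1, and then the upper bound in part 3.

We need the simplex removal lemma, proved in [RS] for $d=3$ and in [Gow, NRS, RSk] in general. It states that a $(d-1)$-uniform hypergraph on $n$ vertices, with $o(n^d)$ copies of the complete hypergraph on $d$ vertices, can be made free of such copies by deleting $o(n^{d-1})$ edges.

*Proof of Theorem 1.2.* Let $S$ be as in the definition of $\rho_d(n)$. Form the hypergraph on the $dn$ symbols whose edges are the lines meeting $S$. Its complete subhypergraphs on $d$ vertices are exactly the sites of $S$. They are edge-disjoint and number at most $n^{d-1}$, so $|S|=o(n^{d-1})$.

A greedily chosen set with pairwise distances at least three shows that $\rho_d(n)=\Omega(n^{d-2})$. By Lemma 2.1, only $O(n^{d-2})$ chain sites fail to be $1$-quiet. It therefore suffices to bound the number of $1$-quiet sites.

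Among them, choose a subset $S$ containing a fixed positive fraction, with no two sites collinear and with the same vector $\mathtt{count}(x_t,A_{t-1})\notin\mathcal Z$ for all $x_t\in S$.

Suppose that a site $y$ has $d$ neighbors in $S$, necessarily one on each line, and let $x_t$ be the latest of them. At time $t$, the counts of $y$ are at least the entries of the common vector, so $y\in A_{t+1}$. Since $x_t$ is $1$-quiet, at most $d\theta$ sites $y$ correspond to it. Hence there are at most $d\theta|S|$ such sites $y$ in total.

Keep each site of $S$ independently with probability $q=1/(2d\theta)$. Then delete one neighbor of each $y$ that still has $d$ neighbors in the set. The expected number of remaining sites is at least $(q-d\theta q^d)|S|\ge q|S|/2$. Thus $|S|=O(\rho_d(n))$. ∎

*Proof of the upper bound in Theorem 1.1, part 3.* Let $k=\lfloor(\theta-1)/2\rfloor$. Suppose that some $x_t$, with $t<T$, is not $1$-critical for any plane. Let $w_1\ge\dots\ge w_d$ be its counts at time $t+1$. Then $w_1+w_2\le\theta-1$, so $w_2\le k$.

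At time $t+1$, the site $x_t$ has at least $\theta+1$ occupied neighbors, and is itself counted $d$ times. Therefore
$$\theta+1+d\le w_1+\dots+w_d\le\theta-1+(d-2)k.$$
This is equivalent to $(d-2)(k-1)\ge4$, the condition of part 1. When that condition fails, every $x_t$ with $t<T$ is $1$-critical for one of the $O(n^{d-2})$ planes, and Lemma 2.1 applies. ∎

## 5 Lower bounds

By Lemma 2.4, it suffices to construct long fuses of width $O(n)$. The sites of $H$ that we add on lines through the path are called *helpers*.

### 5.1 Fuses of length $n^{d-2}$

The next proposition gives the lower bound in part 3 of Theorem 1.1.

**Proposition 5.1.** *Assume that $\theta\ge5$ and $d\ge3$, or $\theta=4$ and $d\ge4$, or $\theta=3$ and $d\ge5$. Then there is a fuse of width $O(n)$ and length $\Omega(n^{d-2})$.*

*Proof.* We first build a fuse of arbitrary length $N$, ignoring its width. Take $x_0,\dots,x_N$ from the tight path. Each helper is placed on one of the links $\Lambda_0,\dots,\Lambda_N$, using a fresh symbol of its own. The set $H$ consists of:

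- for $\theta\ge5$, two helpers on each even link and $\theta-3$ on each odd link;
- for $\theta=4$, the sites $y_0,\dots,y_{N+1}$ and one helper on each even link;
- for $\theta=3$, the sites $y_0,\dots,y_{N+1}$.

Let $F=X$ in the first case, and $F=X\cup Y$ in the others. Each of $x_1,\dots,x_N$ has exactly $\theta-1$ neighbors in $H$. Every other $x_s$ has at most $\theta-1$, and $x_{-1}$ has at most one. When $F=X\cup Y$, a site $y_s$ has only two neighbors in $F\cup H$. So (F1) follows once we show that every site $z\notin F\cup H$ has fewer than $\theta$ neighbors in $F\cup H$.

Suppose first that $z$ is adjacent to a helper on $\Lambda_t$, but $z\notin\Lambda_t$. Then $z$ contains that helper's own symbol, so all its other neighbors lie on the line through $z$ parallel to $\Lambda_t$. This line shares a symbol with $\Lambda_t$, so it is not a link, and it has at most two sites of $F\cup H$. Thus $z$ has at most three neighbors, while $\theta\ge4$.

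In the remaining case, the claim follows from Lemma 2.5, because each link has at most $\theta-1$ sites of $F\cup H$.

For (F2), use the plane $[N+2,N+d-1]$. Its only possible sites in $F_{N-1}$ are $y_{N+1}$ and the helpers on $\Lambda_N$.

We now reduce the width. Let $N=\lfloor cn^{d-2}\rfloor$, and let $\phi$ send each symbol to an independent uniform element of $[n]$, preserving its class. Call a set of $d-2$ symbols within a site of $F_N$ a *face*.

Two faces with the same classes that differ in $j\ge1$ symbols have the same image with probability $n^{-j}$. Each symbol lies in $O(1)$ faces. So the events of this kind that involve a given symbol have total probability
$$O(1/n)+O(Nn^{-(d-2)}).$$
Here the first term accounts for intersecting faces and the second for disjoint ones.

The local lemma [MR] says that all such events can be avoided if, for each one, the events sharing a variable with it (itself included) have total probability at most $1/8$. For small $c$ and large $n$, we may thus take $\phi$ injective on faces. Then two sites of $F_N$ whose images are within distance two agree in every coordinate in which their images agree.

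We check that the image is a fuse. Property (F2) is preserved, and $\phi(x_{t+1})$ is a site outside $\phi(F_t)$ with $\theta$ neighbors in it.

Conversely, let $z\notin\phi(F_t)$ have $\theta$ neighbors in $\phi(F_t)$, where $t<N$. They are not all collinear, since by (F1) no line has $\theta$ sites of $F_t$. So $z$ is a corner of two of them, $\phi(u)$ and $\phi(v)$. Let $z'$ be the corresponding corner of $u$ and $v$, so that $\phi(z')=z$.

Any neighbor $\phi(r)$ of $z$, with $r\in F_t$, is within distance two of both $\phi(u)$ and $\phi(v)$. Hence $r$ agrees with $z'$ wherever $\phi(r)$ agrees with $z$. Thus $z'\notin F_t$ has $\theta$ neighbors in $F_t$, and $z'=x_{t+1}$. ∎

### 5.2 Fuses of length $n^{d-1-o(1)}$

For $3\le m\le d$, call a set of integers *$m$-free* if no nonconstant real affine function maps $m$ of the numbers $0,\dots,d-1$ into it. So $d$-free means free of $d$-term progressions. The following is a form of Behrend's construction [Beh].

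**Lemma 5.2.** *The set $[n]$ can be partitioned into $e^{O(\sqrt{\log n})}$ sets that are $3$-free.*

*Proof.* Write each number with $h=\lceil\sqrt{\log n}\rceil$ digits in base $b=\lceil n^{1/h}\rceil+1$. Classify the numbers by the sum of the squares of their digits, and by the value of $\lfloor d\xi/b\rfloor$ for each digit $\xi$.

Suppose that $\alpha(a_1-a_2)+\beta(a_3-a_2)=0$ within one class, where $\alpha,\beta$ are positive integers with $\alpha+\beta<d$. The same expression in any single digit has absolute value less than $b$, so it vanishes. The three digit vectors lie on a sphere, so they coincide. ∎

In a cyclic sequence $(v_t)$ with $v_t$ of class $t \bmod d$, the *windows* are the sites $x_t=\{v_t,\dots,v_{t+d-1}\}$.

**Lemma 5.3.** *Let $3\le m\le d$, let $p$ be a large prime, and let $B\subseteq[1,p/d]$ be nonempty and $m$-free. There is a cyclic sequence of length at least $p^{d-2}|B|/2$, using $O(p)$ distinct symbols, such that:*

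1. *$x_s$ and $x_t$ share $d-1$ symbols only if $s-t\in\{0,\pm1\}$;*
2. *a site is a window if $m$ of its lines contain windows;*
3. *some symbol occurs only once.*

*Proof.* A symbol will consist of a *phase* in $\mathbb Z_{3d}$, a type (segment or connector), and a value. Its class is its phase modulo $d$, and $v_t$ will have phase $t \bmod 3d$.

*Segments.* Let $\ell$ be the largest multiple of $3d$ not exceeding $p$. Consider the polynomials over $\mathbb F_p$ of the form
$$f(\xi)=a\xi^{d-2}+g(\xi),\qquad a\in B,\quad \deg g\le d-4,$$
with $g=0$ when $d=3$. Each gives a *segment* with values $f(0),\dots,f(\ell-1)$. Arrange the $|B|p^{d-3}$ segments in a cycle, and insert a *connector* of $3d$ symbols after each.

A window with at least $d-1$ segment symbols starts at a position $s\in[-1,\ell-d+1]$ of some segment $f$. We call $f(s+\xi)$ its *polynomial*. The top two coefficients are $a$ and $(d-2)as$, so distinct windows have distinct polynomials. The polynomial is determined by the segment values in any $d-1$ places of the window.

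*Connectors.* We choose their values so that the following holds.

$(\ast)$ Two windows coincide if they have the same phases, share a connector symbol, and are within distance two.

Give all symbols of the first connector the value $0$. Choose the other connectors in turn, with independent uniform values in $[Cp]$. This ensures property 3.

A violation of $(\ast)$ is specified by an earlier connector, the position of the window relative to the connector, and $d-2$ places of agreement. Let $j\ge1$ of these places lie in the connector. The other $d-2-j$ lie at fixed positions of an adjacent segment.

At most $p^j$ segments take prescribed values at those positions: there are at most $p$ choices of $a$, and then $p^{j-1}$ of $g$. Each resulting earlier connector agrees with the new one in the $j$ places with probability at most $(Cp)^{-j}$. So the probability of a violation is $O(1/C)$, which is less than one for large $C$.

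*Verification.* Suppose that $d-1$ symbols of a window have their phases in a set $I$ of $d$ consecutive phases. Then that window or an adjacent one contains these symbols and has phases exactly $I$. We refer to this replacement as *aligning*.

For property 1, align $x_t$ with $x_s$. If the shared symbols include a connector symbol, then the windows coincide by $(\ast)$. Otherwise they have the same polynomial, and again coincide.

For property 2, let $m$ lines of $y$ contain windows. Since $m\ge3$, any two symbols of $y$ belong to a common window. So their phases are within $d-1$ of each other in $\mathbb Z_{3d}$, and the phases of $y$ are consecutive. Number its places $0,\dots,d-1$ accordingly. After aligning, for $m$ values of $j$ there is a window that has the phases of $y$ and agrees with $y$ outside place $j$. If two of these windows coincide, they equal $y$.

If $y$ has a connector symbol, then two of the windows contain it, and they coincide by $(\ast)$. Otherwise, interpolate the values of $y$ at $0,\dots,d-1$ by a polynomial
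$$R(\xi)=\lambda\xi^{d-1}+\kappa\xi^{d-2}+\cdots.$$
The polynomial of the $j$th window is $R(\xi)-\lambda\prod_{i\ne j}(\xi-i)$. Its leading coefficient $a_j\in B$ satisfies
$$a_j\equiv\kappa+\lambda\left(\tbinom d2-j\right)\pmod p.$$
For any three of the places, $j_1<j_2<j_3$, the integer
$$(j_3-j_2)(a_{j_1}-a_{j_2})+(j_2-j_1)(a_{j_3}-a_{j_2})$$
is divisible by $p$ and smaller than $p$ in absolute value. It therefore vanishes, and $a_j$ is an affine function of $j$. As $B$ is $m$-free, this function is constant. Hence $\lambda=0$, and the windows coincide. ∎

**Lemma 5.4.** *Let $m\in\{3,d\}$, and let $p$ and $B$ be as in Lemma 5.3. Suppose that there are integers $c_1,\dots,c_d\ge2$ whose sum is at least $\theta+d+1$, and any $m-1$ of which sum to at most $\theta-1$. Then there is a fuse of length $\Omega(p^{d-2}|B|)$. Its width is $O(p)$ if $m=d$, and $pe^{O(\sqrt{\log p})}$ if $m=3$.*

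*Proof.* Let $x_0,\dots,x_N$ be about half of the cycle of Lemma 5.3, chosen so that the last symbol of $x_N$ occurs only once in the cycle.

Number the symbols by integers up to $O(p)$. A line of a given direction is then a tuple $u=(u_0,\dots,u_{d-2})$. Give it the color
$$\sigma(u)=\sum_i u_i\quad\text{if } m=d,\qquad \sigma(u)=\Big(\sum_i u_i,\ \chi\Big(\sum_i iu_i\Big)\Big)\quad\text{otherwise},$$
where $\chi$ is the class in the partition of Lemma 5.2.

Neighboring tuples have different colors. Moreover, no tuple has $m$ neighbors of one color. Indeed, neighbors with the same sum arise by adding a common $e\ne0$ to different entries. So there are at most $d-1$ of them. Adding $e$ to entry $i$ changes the weighted sum by $ei$, so at most two have the same value of $\chi$.

The $r$th helper on a line $u$ of direction $i$ is obtained by completing $u$ with a new symbol $(i,r,\sigma(u))$. The bounds on the width follow from the number of colors.

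For $0\le t\le N$, put $c_i-2$ helpers on the line through $x_t$ and $x_{t+1}$, where $i$ is its direction. For $1\le t\le N$, the other $d-2$ lines through $x_t$ contain no other window. Put between $0$ and $c_i-1$ helpers on each of them, so that $x_t$ has exactly $\theta-1$ helpers as neighbors. This is possible, because the smallest total is at most $\theta-5$ and the largest is $\sum_i c_i-d-2\ge\theta-1$.

Let $H$ be the set of helpers. A line in direction $i$ has at most $c_i$ sites that are windows or helpers.

We verify (F1). Among the windows outside $F_t$, only $x_{t+1}$ has $\theta$ neighbors in $F_t$. Now let $z$ be neither a window nor a helper.

- If $z$ has no helper symbol, then every line through $z$ that meets $F_N$ contains a window. There are at most $m-1$ such lines, so $z$ has at most $\theta-1$ neighbors in $F_N$.
- If $z$ has one helper symbol, of class $i$, then it has at most $c_i$ neighbors in direction $i$. Its other neighbors contain that symbol, so the coloring allows at most $m-1$ of them. Since all $c_j\ge2$, we have $c_i+m-1\le c_i+2(m-2)\le\theta-1$.
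- If $z$ has two or more helper symbols, then at most two of its lines meet $F_N$, each in at most one site.

For (F2), take a plane through $x_N$ that fixes its last symbol. The only sites of $F_{N-1}$ containing that symbol are helpers on lines through $x_N$. ∎

*Proof of the lower bound in Theorem 1.1, part 1.* Let $m=3$ and $k=\lfloor(\theta-1)/2\rfloor\ge2$. Take $c_1=\theta-1-k$ and $c_2=\dots=c_d=k$. Any two of these sum to at most $\theta-1$. Their total is $\theta-1+(d-2)k$, which is at least $\theta+d+1$ because $(d-2)(k-1)\ge4$.

Choose a prime $p$ within a factor of two of $ne^{-C\sqrt{\log n}}$, with $C$ large. By Lemma 5.2, there is a $3$-free set $B\subseteq[1,p/d]$ with $|B|\ge pe^{-O(\sqrt{\log p})}$. Lemmas 5.4 and 2.4 finish the proof. ∎

*Proof of Theorem 1.3.* Let $m=d$ and $c_i=\lceil(\theta+d+1)/d\rceil\le\theta/d+2$ for all $i$. Since $\theta\ge2d^2$, we have $(d-1)c_i\le\theta-1$.

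Choose a prime $p$ within a factor of two of $cn$, with $c$ small. Let $B$ be a largest $d$-free subset of $[1,p/d]$. Subadditivity of $r_d$ gives $|B|=\Omega(r_d(n))$, and Lemmas 5.4 and 2.4 apply. ∎

## 6 Open questions

1. For large $\theta$, the time $\mu_{3,\theta}(n)$ lies between constant multiples of $nr_3(n)$ and $\rho_3(n)$. Is it $\Theta(\rho_3(n))$?
2. In part 3 of Theorem 1.1, does $\mu_{d,\theta}(n)/n^{d-2}$ converge, and to what limit?
3. Does $\log\mu(\mathcal Z,n)/\log n$ converge for every zero-set? Is the limit always an integer, as it is for threshold growth?
4. What is the order of $\mu_{d,\theta}(n)$ for $d\ge3$ when $\theta$ grows with $n$?
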